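# Two-way infinite 2-walks in planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every infinite planar graph that is 3-connected and 3-indivisible has a 2-way infinite 2-walk in which each repeated vertex lies in a 3-cut. This proves a conjecture of Biebighauser and Ellingham in a stronger form. It contains both Timar's theorem for locally finite graphs and Yu's theorem for 4-connected graphs. For 2-indivisible graphs we also show that the 1-way infinite 2-walk of Biebighauser and Ellingham can begin with any prescribed edge. The proofs build Tutte paths by removing one boundary path at a time, and they also give 2-way infinite spanning paths in prisms over bipartite graphs.

## 1. Introduction

Our terminology follows [4], and graphs are simple but not necessarily finite. A *$k$-cut* is a set of $k$ vertices whose deletion disconnects the graph. A *2-walk* is a spanning walk in which no vertex occurs more than twice. It may be closed, 1-way infinite or 2-way infinite.

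Tutte [15], extending work of Whitney [16], proved that finite 4-connected planar graphs are hamiltonian. Gao and Richter [5] proved that finite 3-connected planar graphs have closed 2-walks. Gao, Richter and Yu [6, 7] united these theorems by finding a closed 2-walk whose repeated vertices all lie in 3-cuts.

A graph is *$k$-indivisible* if no deletion of finitely many vertices leaves $k$ or more infinite components. A 1-way infinite 2-walk forces 2-indivisibility, and a 2-way infinite 2-walk forces 3-indivisibility. Nash-Williams [8, 9] conjectured that in 4-connected planar graphs these conditions suffice even for spanning paths. Dean, Thomas and Yu [3] settled the 1-way case, and Yu settled the 2-way case in a series of five papers.

**Theorem 1.1** (Yu [17]). *Every infinite planar graph that is 4-connected and 3-indivisible has a 2-way infinite spanning path.*

The following is known for 3-connected graphs.

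**Theorem 1.2** (Timar [14]). *An infinite, locally finite, 3-connected planar graph has a 1-way infinite 2-walk if it is 2-indivisible, and a 2-way infinite 2-walk if it is 3-indivisible.*

**Theorem 1.3** (Biebighauser and Ellingham [2]). *Every infinite planar graph that is 3-connected and 2-indivisible has a 1-way infinite 2-walk in which each repeated vertex lies in a 3-cut.*

Biebighauser and Ellingham conjectured that local finiteness can also be dropped from the second half of Theorem 1.2 [2, Conjecture 1.5]. We prove this, and we control the repeated vertices as well.

**Theorem 1.4.** *Every infinite planar graph that is 3-connected and 3-indivisible has a 2-way infinite 2-walk in which each repeated vertex lies in a 3-cut.*

A 4-connected graph has no 3-cut, so Theorem 1.4 contains Theorem 1.1, which is not used in our proof. We also strengthen Theorem 1.3. In [2] the initial vertex is arbitrary only for graphs with a radial net. For 4-connected graphs an arbitrary initial vertex was obtained by Yu [17, III].

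**Theorem 1.5.** *Let $xy$ be any edge of an infinite planar graph that is 3-connected and 2-indivisible. Then there is a 1-way infinite 2-walk beginning $xy\cdots$ in which $x$ occurs only once and each repeated vertex lies in a 3-cut.*

Several of our ideas come from earlier work. Deleting a boundary path and rerouting it afterwards is the method of Tutte [15] and Thomassen [13]; see also [12]. Distinct representatives for bridges are due to Gao, Richter and Yu [6]. Lemma 3.2 combines the standard pieces of [2] in one statement. Zigzagging through layers and passing to a limit follow [3, 17, 2]. The 2-cut argument in Lemma 3.6 adapts one of Thomassen (see [11, Section 3.1]), and the auxiliary edge in Lemma 4.2 was suggested by Sanders' proof in [10].

The main new ingredient is the way two infinite paths are grown together. One zigzags while the other waits at a pivot vertex. In the difficult cases the layers do not depend on the direction of the zigzag, so that direction can be chosen after the last layer is known.

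Section 2 describes the boundary of an infinite plane graph. Section 3 constructs the basic Tutte paths, and Section 4 describes what remains when a boundary path is deleted. The main theorems are proved in Section 5, and Section 6 treats prisms.

## 2. Definitions and Boundaries

A *ray* is a 1-way infinite path and a *double ray* is a 2-way infinite path. Two rays belong to the same *end* if no finite set separates their tails. A subgraph *contains* an end if it contains a ray of that end.

Call an infinite connected planar graph *tame* if it is 3-indivisible and every finite deletion leaves finitely many components. The graphs in Theorems 1.4 and 1.5 are tame, since they have no $K_{3,3}$ minor. Tameness passes to the infinite components and blocks left by a finite deletion, and all infinite connected graphs below are tame.

A tame graph has one or two ends. A vertex set *accumulates* at an end $\omega$ if, after every finite deletion, it meets the component containing $\omega$. Every infinite set accumulates at some end. A vertex *dominates* $\omega$ if its neighbors accumulate at $\omega$. Three vertices dominating one end would give a $K_{3,3}$ minor. Hence at most four vertices have infinite degree, and the graph is countable. We will use the following fact.

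(B) *If $H$ is 2-connected and no vertex of the finite set $S$ dominates $\omega$, then some block of $H-S$ contains $\omega$.*

Indeed, otherwise a ray of $\omega$ passes through infinitely many blocks of $H-S$. None of the cutvertices between them separates $H$, so $S$ has neighbors beyond each one, and these accumulate at $\omega$.

A *pole* is a vertex or an end. The *chain* between two poles is the union of the blocks containing an edge of a path, ray or double ray that joins them. The chain from a vertex to itself is that vertex.

All our topological statements concern finite subgraphs. So a drawing may be taken to be a compatible system of drawings of the finite subgraphs, and new edges need only be drawn in these. A cycle *encloses* whatever lies strictly inside it. The *boundary* $\partial H$ of a plane graph $H$ consists of the vertices and edges enclosed by no cycle.

A *pair* $(H,X)$ is a connected plane graph $H$ with a set $X\subseteq V(\partial H)$ such that every component of $H-T$ meets $X$ whenever $|T|\le2$. In the language of [2], $H$ is $(3,X)$-connected. If $H$ is finite and 2-connected, it is a *circuit graph*. Subdividing a boundary edge and adding the new vertices to $X$ gives another pair. For an induced subgraph $K$, let $X_K$ consist of the vertices of $K$ that lie in $X$ or have a neighbor outside $K$.

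**Lemma 2.1.** *Let $(H,X)$ be a 2-connected pair and $Q$ a path in $\partial H$.*

*(a) If $K$ is a connected union of blocks of $H-Q$, then $(K,X_K)$ is a pair.*

*(b) A 2-cut $\{p,q\}$ leaves exactly two components. For either component $A$, let $H_A$ be $H[A\cup\{p,q\}]$ with an edge $pq$ drawn, or redrawn, along a path through the other component. Then $(H_A,(X\cap A)\cup\{p,q\})$ is a 2-connected pair with $pq$ on its boundary.*

*(c) If a cycle contains $Q$, no edge at an interior vertex of $Q$ lies outside that cycle.*

*Proof.* In (a), every component of $H-K$ contains $Q$ or meets $X$, so no cycle of $K$ encloses it or its neighbors. In (b), every component meets $X$, and of three components one would be enclosed by a cycle through the other two. The connectivity statements are inherited from $H$. In (c), such an edge would extend to an ear of the cycle, and then an edge of $Q$ would be enclosed. ∎

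An end is *outer* if no cycle encloses one of its rays. The *points* of $H$ are its boundary vertices and its outer ends. The next lemma orders them cyclically. We write $(x,y)$ and $[x,y]$ for the open and closed clockwise arcs, and call an arc *free* if it misses $X$.

**Lemma 2.2.** *The points of an infinite 2-connected pair $(H,X)$ have a cyclic order with the following properties.*

*(a) If $p_1,p_2,p_3,p_4$ occur in this order, there are no disjoint connected subgraphs of which one contains $p_1,p_3$ and the other $p_2,p_4$.*

*(b) If a closed arc misses a finite set $S$, all its points lie in one component of $H-S$.*

*(c) If $x,y$ are vertices and $[x,y]$ contains no end, then $[x,y]$ is a finite path in $\partial H$. We call it a boundary path.*

*(d) Each boundary vertex has a next point on each side. A vertex dominates an outer end if and only if it is a point next to that end.*

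*(e) Let $Q$ be a boundary path and $H'$ a block of $H-Q$ containing all ends. Suppose three points of $H$ are joined to $H'$ by disjoint paths that meet $H'$ only on arrival, a point in $H'$ being joined to itself. Then they arrive at points of $H'$ in the same cyclic order.*

*Proof.* Call a finite 2-connected induced subgraph $F$ *large* if it contains three boundary vertices and a cycle enclosing each non-outer end, and each component of $H-F$ contains exactly one end. Every finite set lies in a large subgraph.

Fix a large $F$, and let $C$ be the outer cycle of a much bigger finite 2-connected subgraph. Then $C\cap F=\partial H\cap F$, and $C$ meets exactly those components of $H-F$ that contain outer ends. The vertices of $C\cap F$ divide $C$ into *segments*. Each is an edge or has its interior in one component of $H-F$.

No component meets two different segments, even for different choices of $C$. Otherwise it would have vertices on both sides of a path in $F$ between two boundary vertices. Thus each outer end has its own segment. This defines the cyclic order, consistently as $F$ grows.

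For (a), reduce the two subgraphs to paths, rays or double rays that meet $F$. Take $C$ far enough out, and cut each tail where it first meets $C$ after leaving $F$ for good. This gives disjoint paths in a disk with alternating endpoints on its rim, which is impossible.

For (b) and (c), put the vertices concerned in $F$ and follow $C$. For (e), represent each end by part of a ray in $H'$. We then have three disjoint paths from $C$ to the outer cycle of a large subgraph of $H'$, and these keep their order.

The first claim of (d) follows from (c). By (b), a vertex next to an end dominates it. Conversely, a vertex $f$ dominating an outer end $\omega$ is not enclosed. If two points separated $f$ from $\omega$ in the order, a path or ray joining them in $H-f$ would be avoided by some ray from $f$ to $\omega$, contrary to (a). ∎

The proof of (a) also applies when $p_2=p_3$ is the only common vertex of the two subgraphs, and they leave it by single edges occurring in the corresponding order around it.

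## 3. Standard Pieces and Representatives

A set $Z\subseteq V(H)$ is *good* for a pair $(H,X)$ if the following hold.

* Every component of $H-Z$ is finite and has at most three neighbors.
* Every component that meets $X$ has at most two neighbors.
* Every component is assigned one of its neighbors as its *representative*, and these are distinct.

The set *spares* $v$ if $v$ is not a representative. A path, ray or double ray is good if its vertex set is. Thus a good path is a Tutte path with a system of distinct representatives for its nontrivial bridges. A good set contains every vertex of infinite degree and accumulates at every end.

**Theorem 3.1** (Gao, Richter and Yu [6, Theorem 4], [7]; see [2, Theorem 3.2]). *Let $B$ be a circuit graph or an edge. Let $x,y,u$ be boundary vertices with $x\ne y$, and let $v\in\{x,u\}$. Then $B$ has an $xy$-path through $u$ that is good for $(B,V(\partial B))$ and spares $v$.*

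**The chain construction.** Let $(K,X)$ be a pair in which $K$ is the chain between two poles. Mark at most one boundary vertex in each block, and let $v$ be a marked vertex or a vertex that is a pole. Cross each block by a good path or ray through its marked vertex. Let the blocks containing $v$ spare $v$, and let every other block spare its cutvertex nearest to $v$. The union joins the poles, contains the marked vertices, is good and spares $v$. Theorem 3.1 supplies the paths in finite blocks, and Theorem 3.4 will supply the rays in blocks with one end.

Suppose that $(H,X)$ is an infinite 2-connected pair, $Q$ is a boundary path, and $K$ is a connected union of blocks of $H-Q$ containing all ends. The components of $H-Q-K$ are the *pieces*. Each piece is finite, has a neighbor on $Q$, and has at most one neighbor in $K$. An open arc outside $Q$ is *loose* if it is the interior of a boundary path, meets $X$ and misses $K$.

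**Lemma 3.2.** *In this situation let $Q=[s,q]$, and let $Z$ be good for $(K,X_K)$ and contain a neighbor of $q$. Assume:*

*(P1) Every vertex of $Z-X_K$ has two neighbors in $Z$.*

*(P2) If a component $D$ of $K-Z$ has a neighbor outside $K$, then $Z$ lies in one component of $K-D$.*

*(P3) There are points $u,w$ outside $Q$, possibly equal, each an end or a vertex of $Z$, with $q,u,w,s$ in this order. Each of $(q,u)$ and $(w,s)$ is free or loose, and $Z$ spares $w$ if $(w,s)$ is loose.*

*Then $H-Z$ has an $sq$-path $P$ such that $Z\cup V(P)$ is good for $(H,X)$. If $(q,u)$ is free, we may spare whichever of $s,q$ we choose. Spared vertices of $Z$ stay spared, except for $w$ when $(w,s)$ is loose.*

*Proof.* Call the components of $H-Z-Q$ *cells*. A cell is a piece, or a component of $K-Z$ together with the pieces adjacent to it, so it is finite. A cell with no neighbor on $Q$ is a component of $K-Z$ and keeps its representative. From now on we consider only cells $J$ with a neighbor on $Q$.

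*Step 1: anchors and labels.* By (P2), one component of $K-J$ contains $Z$, and hence $u$ and $w$. By Lemma 2.2(a), $J$ has no vertex in $(u,w)$, which we take to be empty if $u=w$. So if $J$ meets $X$, it is the piece containing a loose arc, and its only neighbor in $Z$ is $u$ or $w$.

If $J$ contains a loose arc $(q,u)$, give it the *label* $q$. Here $q$ is its only neighbor on $Q$, by Lemma 2.2(a) applied to a $qu$-path through $K$. If $J$ meets $X$ otherwise, give it the label $w$. A cell missing $X$ has at most two neighbors in $Z$. If it has two, label it with the representative of $J\cap K$.

Add an auxiliary vertex $\infty$ outside $H$, adjacent to all of $X\cup V(Q)$. Each cell has at most two neighbors in $Z\cup\{\infty\}$, called its *anchors*. It is labeled exactly when it has two.

*Step 2.* We claim that if $J$ has anchors $c,d$, then some connected subgraph $Y\supseteq Q$ avoids $J\cup\{c,d\}$ and is adjacent to both $c$ and $d$.

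If $d=\infty$, join $c$ to $q$ through $K$. Otherwise, since $Y$ may contain $\infty$, it suffices by symmetry to show that the component $I$ of $H-J-d$ containing $c$ meets $Q\cup X$. Suppose it does not. Then $I-c$ misses $X$ and has no neighbors but $c$ and $d$, so it is empty. All neighbors of $c$ therefore lie in $(J\cap K)\cup\{d\}$, contrary to (P1).

*Step 3: the chain along $Q$.* Let $M$ be the chain between $s$ and $q$ in $H-Z$. A cycle formed by a subpath of $Q$ and a path through a cell $J$ encloses no vertex of $Z$, since $Z$ is joined to $u$ in $K-J$. Of two cells sharing two neighbors on $Q$, one is enclosed by such a cycle through the other, and so is a component of $H-Q$. Hence only finitely many cells have two neighbors on $Q$, and $M$ is finite.

Let $B$ be a 2-connected block of $M$. Its outer cycle consists of the path $B\cap Q$ and a second path $R$, which is an edge or has its interior $R^\circ$ in a cell $J$. Everything inside the cycle belongs to $B$, since any other component there would miss $X$ and have at most one neighbor. Thus $B$ is a circuit graph. By Lemma 2.1(c), only vertices of $R$ have neighbors in $H-B$.

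A *leftover* is a component of $H-Z-M$ with a neighbor in $M$. It has only one such neighbor. It has at least two neighbors in $H$, and at least three if it misses $X$, so it is adjacent to two anchors of its cell.

A cell that misses $M$ is itself a leftover, attached at $s$, $q$ or a cutvertex of $M$. The cell $J\supseteq R^\circ$ contains at most one leftover. Indeed, two leftovers $E_1,E_2$ would give a $K_{3,3}$ minor with sides $R^\circ,c,d$ and $E_1,E_2,Y$.

Suppose $J$ has anchors $c,d$. Contract $Y$ to a vertex, and contract the leftover of $J$, if any, into its neighbor on $R^\circ$. Now $R$ is a cycle, and $c,d$ lie on the same side of it and are both adjacent to the vertex $Y$. After naming $c,d$ suitably, planarity gives a vertex $m_B$ of $R$ such that the neighbors of $c$ on $R^\circ$ come no later than $m_B$ and those of $d$ come no earlier. A leftover of $J$ must be attached at $m_B$. If $R$ is an edge or $J$ has fewer anchors, choose $m_B$ on $R$ arbitrarily.

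*Step 4: the path.* Apply the chain construction to $M$, marking each $m_B$ and using paths that are good for the whole boundary of each block. This gives an $sq$-path $P$ sparing the chosen one of $s,q$. We choose $q$ if $(q,u)$ is loose.

A component of $B-P$ that misses the outer cycle of $B$ misses $X$ and gains no neighbors in $H$. Any other component has at most two neighbors in $B$. It meets only one of the paths into which $m_B$ and the endpoints of $R$ divide the outer cycle, because $P$ separates their interiors. So it is adjacent to at most one anchor, and it has at most three neighbors, or at most two if it meets $X$.

The remaining components are the leftovers. Each has one neighbor on $P$ and two anchors, and we represent it by the label of its cell. All representatives are distinct. ∎

The next lemma takes the limit of repeated applications of Lemma 3.2. Consider 2-connected pairs $(H_i,X_i)$, $i\ge0$, each with one end, where $H_{i+1}$ is the infinite block left by a finite deletion from $H_i$. Suppose each $H_i$ has $k$ *terminals*, where $k\in\{1,2\}$ is fixed. It may also have a vertex that must be contained and a vertex that must be spared.

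A good set for $(H_i,X_i)$ meeting these requirements is a *solution* at stage $i$ if it is formed by $k$ disjoint rays from the terminals. It is an *approximation* if, for some $n\ge i$, it consists of $V(H_n)$ and $k$ disjoint paths from the terminals of $H_i$ to those of $H_n$. To *extend* a set from stage $i+1$ to stage $i$ is to add $k$ disjoint paths that join the two sets of terminals and otherwise avoid it.

**Lemma 3.3.** *Suppose that no vertex lies in every $H_i$, and that every solution or approximation at stage $i+1$ extends to one at stage $i$. Then there is a solution at stage $0$.*

*Proof.* Some $H_m$ is locally finite, and it suffices to find a solution at stage $m$. For each $n\ge m$, start with $Z^n_n=V(H_n)$ and extend it to approximations $Z^n_i=Z^n_{i+1}\cup V(P^n_i)$, where $P_i^n$ is the union of the added paths. Pass to a subsequence along which every $Z^n_i$ converges pointwise to a set $Z_i$. By König's lemma, $H_i[Z_i]$ contains a ray.

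Every finite connected subgraph of $H_i-Z_i$ has at most three neighbors in $Z_i$, so every component does too. As $H_i$ has one end, these components are finite. Each is therefore a component of $H_i-Z^n_i$ for all large $n$.

The set $V(H_i)-V(H_{i+1})$ is finite. For large $n$, the paths $P^n_i$ are confined to this set, the terminals, and the finitely many components of $H_{i+1}-Z_{i+1}$ that meet or are adjacent to these vertices. Pass to a further subsequence along which each $P^n_i$ is eventually a constant $P_i$, and the representative of each component is eventually constant. Then $Z_m$ is good and meets the requirements. Since no vertex lies in every $H_i$, we have $Z_m=\bigcup_{i\ge m}V(P_i)$, and these paths form $k$ disjoint rays. ∎

**Theorem 3.4.** *Let $(H,X)$ be a 2-connected pair with one end, let $x,y$ be boundary vertices, and let $v\in\{x,y\}$. Then there is a good ray from $x$ through $y$ that spares $v$.*

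*Proof.* We may assume $y\ne x$. We first choose a boundary path $Q$ between $x$ and $y$ such that some point outside $Q$ lies in the infinite component of $H-Q$. If the end is outer, take the arc not containing it. Otherwise $\partial H$ is a cycle, and the infinite component of $H-\partial H$ has at least three neighbors on it. Take an arc that misses one of these.

By symmetry let $Q=[x,y]$. By Lemma 2.2(b), all points outside $Q$ lie in the infinite component of $H-Q$. Let $u$ be the point after $y$. If $u$ is a vertex, put $x_1=u$. Otherwise let $x_1$ be any neighbor of $y$ in the infinite component. Let $K$ be the chain from $x_1$ to the end in $H-Q$.

Let $w$ be the first point in $K$ met by going counterclockwise from $x$. Pieces are finite and their vertices have finite degree. So Lemma 2.2(d) shows that $w$ exists and that $(w,x)$ is free or loose. By Lemma 3.2, it suffices to find a good ray in $K$ from $x_1$ that contains and spares $w$ if $w$ is a vertex.

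If all blocks of $K$ are finite, the chain construction gives this ray. Otherwise $K$ has a last block $H'$, entered at a vertex $x'$. If $w$ is a vertex of $H'-x'$, put $y'=v'=w$. If not, put $v'=x'$ and let $y'$ be any other boundary vertex of $H'$. By the chain construction and Lemma 3.2, solutions and approximations for $(H',x',y',v')$ extend to $(H,x,y,v)$.

Repeat this step. If the process stops we are done, so suppose it does not. Any boundary vertex $p$ of $H$ is joined to $\{x,y\}$ by a boundary path; take a shortest one. If $p\in H'$, this path enters $H'$ at $x'$ or $y'$, and its remainder is a shorter boundary path of $H'$. Hence every boundary vertex is eventually deleted. Neighbors of deleted vertices are boundary vertices as long as they remain, so every vertex is eventually deleted. Lemma 3.3 completes the proof. ∎

**Corollary 3.5.** *Let $(H,X)$ be a 2-connected pair with one end and $xy$ a boundary edge. There is a good ray beginning $xy\cdots$ that spares whichever of $x,y$ we choose.*

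*Proof.* Let $K$ be the chain from $y$ to the end in $H-x$, and let $w$ be the first point in $K$ on the other side of $x$. To spare $x$, take a good ray in $K$ from $y$ that contains and spares $w$ (if $w$ is a vertex), and apply Lemma 3.2 with $Q=x$. To spare $y$, let this ray spare $y$ instead. Then apply Lemma 3.2 with the orientation in which the arc between $x$ and $w$ plays the role of $(q,u)$. ∎

**Lemma 3.6.** *Let $(H,X)$ be a pair in which $H$ is the chain between two ends $\alpha,\beta$, and let $e$ be a boundary edge. If a set of at most two vertices separates $\alpha$ from $\beta$, then there is a good double ray from $\alpha$ to $\beta$ through $e$.*

*Proof.* Subdivide $e$ with a vertex $u$. If $H$ has a cutvertex, mark $u$ and use the chain construction. Otherwise a 2-cut $\{p,q\}$ of original vertices leaves components $A_\alpha$ and $A_\beta$, say with $u\in A_\beta$.

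In $H_{A_\beta}$, subdivide $pq$ into a path $pp'mq'q$. Theorem 3.4 gives a good ray from $m$ through $u$ that spares $m$. By symmetry it begins $mp'p$. Then $q'$ lies in a component $D$ of the rest of this graph, with two neighbors $m$ and $y$. Here $y\ne p$ by 2-connectivity, and $y$ represents $D$.

Now $A=A_\alpha\cup(D-q')$ is a component of $H-\{p,y\}$. By Corollary 3.5, $H_A$ has a good ray beginning $yp\cdots$ that spares $p$. The tails of our two rays from $p$ form a double ray through $e$. It is good, since $D$ has disappeared and so each of $p,y$ is a representative at most once. ∎

## 4. Structural Results

From now on $G$ is a 3-connected 3-indivisible infinite planar graph, drawn on the sphere. A *remainder* is a 2-connected graph $H=G-W$, where $W$ is finite and nonempty and $G[W]$ is connected. We put a vertex of $W$ at infinity and let $X$ be the set of neighbors of $W$ in $H$. Then $(H,X)$ is a pair with the same ends as $G$.

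A vertex $v$ *touches* an end $\omega$ if no cycle of $G-v$ has $v$ on one side and a ray of $\omega$ on the other. A vertex touches every end that it dominates. An end touched by a vertex of $W$ is outer in $H$.

**Lemma 4.1.** *Let $\omega$ be an outer end of a remainder $H=G-W$.*

*(a) If an open arc between a boundary vertex $x$ and $\omega$ is free, then $x$ touches $\omega$.*

*(b) If no vertex of $W$ dominates $\omega$, then at least two vertices touch $\omega$.*

*Proof.* We use $F$ and $C$ from the proof of Lemma 2.2. For (a), let $C_0$ be a cycle of $G-x$, and let $F$ contain $x$ and $C_0\cap H$. Follow $C$ from $x$ along the free arc until it enters the segment of $\omega$. A curve just outside this path avoids $C_0$, because $C_0$ can leave $F$ only at vertices of $X-x$. So $C_0$ does not separate $x$ from $\omega$.

For (b), choose $F$ so that the component of $H-F$ containing $\omega$ misses $X$. Then (a) applies to both endpoints of the segment of $\omega$. ∎

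The rest of this section concerns the following setting, or its mirror image. Let $Q=[s,\bar s]$ be a boundary path of a remainder $H$, with $s\in X$, and let $r\in X-V(Q)$. Let $Q^*$ be a subpath of $Q$ starting at $s$ such that $r$ and all ends lie in one component of $H-Q^*$.

The *core* $K_0$ is the chain between the two ends in $H-Q^*$. If there is only one end, the core is the block containing it, which we assume exists. The *gate* of a vertex in the component of $K_0$ is the vertex at which its paths to $K_0$ in $H-Q^*$ arrive. Let $r'$ be the gate of $r$. When $Q^*\ne Q$, we assume that $[s,r]$ is a boundary path whose vertices after $Q^*$ all have gate $r'$.

A *link* is a path from $Q^*$ to $K_0$ whose interior avoids both. Its endpoints are its *foot* and its *tip*. The set $X'=X_{K_0}$ consists of $X\cap V(K_0)$ and the tips, and it contains $r'$.

There are only finitely many pieces. Those with no neighbor in $K_0$ are components of $H-Q^*$. Each of the others has two neighbors in $W\cup V(Q^*)$, and three sharing the same two would give a $K_{3,3}$ minor. Consequently $K_0$ is a remainder whenever it is a block.

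We order links by their feet along $Q$, and links with a common foot by the rotation of their first edges.

**Lemma 4.2.** *Suppose $[\bar s,r]$ is a boundary path with free interior. Suppose also that every end dominated by a vertex of $Q^*$ and touched by $r'$ is outer in $H$. Then there is a last link $L$ with tip $t\ne r'$. Moreover, the edge $tr'$ is present or can be added so that it lies on the boundary of $K_0+tr'$, and the boundary of $H$ changes only between $\bar s$ and $r$.*

*Proof.* Since $r'$ is not a cutvertex of $H$, some link has a tip other than $r'$. Let $q$ be the last foot of such a link.

Suppose first that $[q,r]$ meets $K_0-r'$. Then $Q^*=Q$ and $q=\bar s$. The first vertex $t$ of $K_0$ on $[q,r]$ is the tip of the last link $[q,t]$, and the last vertex of $K_0$ on $[q,r]$ is $r'$. Draw $tr'$ just outside $[t,r']$. If $tr'$ is already an edge, it equals $[t,r']$, because $(t,r')$ is free.

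Otherwise there is a $qr'$-path $\Pi$ that starts along $[q,r]$, avoids the vertices of $Q$ before $q$, and meets $K_0$ only in $r'$. Given a link $L$ from $q$ to a tip $t\ne r'$, close $L\cup\Pi$ to a cycle $\Omega$ by a path in $K_0$, using the edge $tr'$ if it exists. Consider a path from $L\cup\Pi$ to $K_0$ that avoids $t$ and $r'$ and runs inside $\Omega$. It cannot start in the interior of $L$, since a piece has only one gate. It cannot start on $\Pi-q$, by the choice of $q$. Hence:

$(*)$ every such path begins with a link from $q$ that is later than $L$.

Suppose there is no last link. Then there is a cofinal sequence of links from $q$ with distinct tips, and these tips accumulate at an end $\omega$ dominated by $q$. The cycle $\Omega$ of the first link encloses $\omega$, so $\omega$ is not outer. Given a cycle $C_0$ of $G-r'$, choose $L$ in the sequence so that no later link from $q$ starts with an edge of $C_0$, and so that $t$ lies in the component of $G-C_0$ containing $\omega$. If $C_0$ separated $t$ from $r'$, it would cross the inside of $\Omega$, contrary to $(*)$. So $r'$ touches $\omega$, contradicting our hypothesis.

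Now let $L$ be last. By $(*)$, no path crosses the inside of $\Omega$ from $L\cup\Pi$ to $K_0$ while avoiding $t$ and $r'$. So $tr'$ can be drawn there. No part of $K_0$ lies between $tr'$ and $L\cup\Pi$, since such a part would miss $X$ and have only the neighbors $t,r'$. Hence $tr'$ lies on the boundary of $K_0+tr'$. ∎

Say that a good set $Z_0$ for $(K_0,X')$ *fits* a tip $t\ne r'$ if it contains $t$ and $r'$, each of these has a neighbor in $Z_0$, its other vertices have two neighbors in $Z_0$, and it satisfies (P2) in $K_0$. The following good sets fit $t$.

* An approximation with terminals $t,r'$, since it is connected.
* Two disjoint rays from $t$ and $r'$, when $K_0$ is a block. There are two disjoint paths between the rays, and a component with at most three neighbors cannot meet both.
* A double ray through the edge $tr'$ of Lemma 4.2. In this case we regard $tr'$ as added to $H$ and $K_0$, and delete it afterwards.

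Given a link $L$, call a point *safe* if it is $r$, the second vertex of $L$, a vertex of infinite degree or an end.

**Lemma 4.3.** *Let $L$ be a link with foot $q$ and tip $t\ne r'$, and let $Z_0$ fit $t$. Assume:*

*(E1) If $q=\bar s$, then $(q,u)$ is free for some safe point $u\in(q,r]$. If $q\ne\bar s$, then all paths in $H-[s,q]$ from the vertex after $q$ to $K_0$ arrive at one vertex, which is $r'$ or has infinite degree.*

*(E2) Either $(w,s)$ is free for some safe point $w\in[r,s)$, or the point before $s$ is a vertex with a gate $g\ne r'$ that $Z_0$ contains and spares.*

*Then there are disjoint paths from $s$ to $t$ and from $r$ to $r'$, otherwise avoiding $Z_0$, whose addition to $Z_0$ gives a good set for $(H,X)$. If $q=\bar s$, this set can be made to spare $q$.*

*Proof.* Let $x'$ be the second vertex of $L$. By (E1), the blocks of $K_0$ are blocks of $H-[s,q]$. In that graph let $K$ be the union of $K_0$ with the chains from $x'$ to $t$ and from $r$ to $r'$. These two chains are finite and disjoint.

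If $q\ne\bar s$, let $u$ be the first vertex of $K$ on the boundary after $q$. By (E1), it has infinite degree or lies in the chain from $r$ to $r'$. Cross that chain by a good path sparing $r'$, through $u$ if it lies there.

In the second case of (E2), let $w$ be the first vertex of $K$ met by going counterclockwise from $s$. Either $w=g$, or $g=t$ and $w$ lies in the chain from $x'$ to $t$. In the latter situation, cross that chain by a good path containing and sparing $w$; this is allowed because $Z_0$ spares $t$. In every other situation, cross it by a good path sparing $t$.

Adding the two paths to $Z_0$ gives a good set for $(K,X_K)$ that contains all safe vertices and satisfies (P1)–(P3). Apply Lemma 3.2 to $[s,q]$, and use the edge $qx'$ to join the paths. ∎

The link supplied by Lemma 4.2 always satisfies (E1).

## 5. Paths and 2-walks

Call $G$ *thin* if it has one end and two vertices $f_1,f_2$ of infinite degree, and $G-\{f_1,f_2\}$ has no infinite block. If $G$ has one end and is not thin, then by (B) every finite deletion leaves an infinite block. Until Theorem 5.4 has been proved, we assume that $G$ is not thin.

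A *state* $(H,Q,r)$ consists of a remainder $H$, a boundary path $Q=[a,b]$ and a *pivot* $r\notin Q$, where $a,b,r\in X$ and $[r,a]$ is a boundary path with free interior. A *solution from* $s\in\{a,b\}$ consists of two disjoint rays from $s$ and $r$ that together contain all ends and form a good set for $(H,X)$.

A state is *strong* if some end $\beta$ is outer and the second end $\alpha$, if there is one, satisfies one of the following.

* $\alpha$ is a point of $(\beta,r)$.
* $r$ dominates $\alpha$ and is the only vertex touching $\alpha$.

In the second case, Lemma 4.1(b) shows that $\alpha$ is not outer in any remainder containing $r$. In a strong state we require a solution from $a$ to contain and spare $b$. By Lemma 2.2(d), only $b$ can have infinite degree among the vertices of $Q$, and it does so exactly when the point after it is $\beta$.

**Lemma 5.1.** *For a strong state $(H,Q,r)$, one of the following holds.*

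*(i) There is a strong state $(H',[a',b'],r')$, where $H'$ is a block of $H-Q$ and $r'\in(\beta,r]$ is the gate of $r$. Solutions and approximations from $a'$ extend to ones from $b$, and those from $b'$ extend to ones from $a$. If $b$ has finite degree, all tips lie in $[a',b']\cup\{r'\}$.*

*(ii) $G$ has two ends, and the state has a solution from $a$ or from $b$.*

*Proof.* By Lemma 2.2(b) and the condition on $\alpha$, all ends and all points outside $Q$ lie in one component of $H-Q$. We use the notation of Section 4 with $Q^*=Q$. Either $r'=r$, or $r'$ separates $r$ from $\beta$ in $H-Q$. So $r'\in(\beta,r]$ by Lemma 2.2(b).

If the point after $b$ is a vertex $x_1$, let $b'$ be its gate. The same reasoning gives $b'\in[x_1,\beta)$, so $b'\ne r'$. Otherwise $b$ dominates $\beta$, and we let $b'$ be a neighbor of $b$ in $K_0-r'$. If a block contains $\beta$, we choose this neighbor in that block and not a cutvertex of $K_0$.

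There is a link from $b$ to $b'$, starting $bx_1$ if $x_1$ exists. Applying Lemma 4.3 to it with $s=a$ and $w=r$, we get:

$(\dagger)$ every set fitting $b'$ extends, by paths from $a$ and $r$, to a good set that contains and spares $b$.

*Case 1: the core is a block $H'$.* By Lemma 2.2(e), the points $r',b',\beta$ occur in this order in $H'$, and $\alpha\in(\beta,r')$ if $\alpha$ is outer. The same lemma shows that every vertex of $X'$ in $(r',b']$ is a tip. It also shows that if $x_1$ exists, all tips lie in $[r',b']$. Let $a'$ be the first vertex of $X'$ after $r'$. Then $(H',[a',b'],r')$ is strong, and $(\dagger)$ handles the extension from $b'$.

For the extension from $a'$, take a link to $a'$ whose foot is as close to $a$ as possible. By Lemma 2.2(e), links with feet still closer to $a$ have tip $r'$. So (E1) holds with $s=b$. Condition (E2) holds with $g=b'$ if $x_1$ exists, and with $w=\beta$ otherwise. Lemma 4.3 now gives (i).

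*Case 2: the core has a cutvertex.* Then $G$ has two ends. Apply Lemma 4.2 with $s=b$ to obtain a link $L$ with tip $t$ and the edge $tr'$.

Suppose no block of $K_0$ contains $\beta$. Then $b$ dominates $\beta$, by (B), and $K_0+tr'$ still has a cutvertex. Lemmas 3.6 and 4.3, with $w=\beta$, give a solution from $b$.

Otherwise let $B$ be the block containing $\beta$, let $c$ be its cutvertex in $K_0$, and let $K_\alpha$ be the union of the other blocks. By Lemma 2.2(b), $c$ lies in $(\beta,\alpha)$ if $\alpha$ is outer, and in $(\beta,r]$ if not. It follows that $r'\in K_\alpha$ and $b'\in B-c$.

If $t\in K_\alpha$, then $B$ is a block of $K_0+tr'$ that does not contain $tr'$. Subdivide $tr'$ and mark both the new vertex and $b'$. The chain construction gives a good double ray through $tr'$ and $b'$ that spares $b'$. Lemma 4.3 gives a solution from $b$.

Finally suppose $t\in B-c$. Then $L$ extends to a ray to $\beta$ through $B-c$. A link with its tip in $K_\alpha-r'$ would start on the side of $L$ toward $b$, and would extend through $K_\alpha$ to $r$. This contradicts Lemma 2.2(a) and the remark after it. Hence $K_\alpha-r'$ contains no tips. Since $H$ is 2-connected, $r'\ne c$, and $A=K_\alpha-\{c,r'\}$ is a component of $H-\{c,r'\}$.

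Corollary 3.5 gives a good ray in $H_A$ that begins $cr'\cdots$ and spares $c$. Theorem 3.4 gives a good ray in $B$ from $b'$ through $c$. The tail of the first ray from $r'$ and the second ray form a good set for $(K_0,X')$. It satisfies (P2), because components with a neighbor outside $K_0$ lie in $B$, and the rays are joined through $K_\alpha$. So it fits $b'$, and $(\dagger)$ gives a solution from $a$. ∎

**Lemma 5.2.** *Let $(H,Q,r)$ be a strong state with $a=b$. If $G$ has one end, assume that $(\beta,r]$ contains no vertex of infinite degree. Then the state has a solution.*

*Proof.* Apply Lemma 5.1 repeatedly. If (ii) ever occurs, its solution extends back to the original state. Otherwise we obtain states $(H_i,Q_i,r_i)$ for all $i\ge0$. Let $V_\infty=\bigcap_iV(H_i)$, and choose $m$ so that no $Q_i$ with $i\ge m$ contains a vertex of infinite degree.

A vertex of $V_\infty$ with a neighbor in $H_m-V_\infty$ is a tip at some step $i\ge m$. It is not in $Q_{i+1}$, so it is $r_{i+1}$, and it then remains the pivot forever. As $H_m$ is 2-connected, $V_\infty$ contains no other vertex.

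If $G$ had two ends, a finite set separating them would eventually have at most one vertex in the 2-connected graph $H_i$, which is impossible. So $G$ has one end. By Lemma 2.2(e) and $r_{i+1}\in(\beta,r_i]$, the hypothesis on degrees passes from each state to the next. Thus all pivots have finite degree. A vertex in $V_\infty$ would then lose all its neighbors, so $V_\infty=\emptyset$. Apply Lemma 3.3 with terminals $r_i$ and, alternately, $a_i$ or $b_i$. ∎

We now divide the graphs $G$ into cases. If $G$ has two ends, first delete any edge joining two vertices that dominate the same end. No finite set of other vertices separates two such vertices, so $G$ stays 3-connected. Good sets contain both vertices, so restoring the edge does not affect them.

* **Case A.** Some vertex touches every end.
* **Case B1.** Case A fails, and a vertex of finite degree touches an end $\alpha$.
* **Case B2.** Cases A and B1 fail, and some vertex touches an end $\alpha$.
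* **Case C.** No vertex touches an end.

In Cases B1 and B2 there is a second end $\beta$. In Case C the graph is locally finite, and by Lemma 4.1(b) no remainder has an outer end.

In Case B2 every vertex touching $\alpha$ has infinite degree, and so dominates $\alpha$. There is only one such vertex. For suppose $f_1,f_2$ are two. In $G-f_1$, the vertex $f_2$ is next to $\alpha$ and is not in $X$. The point on its other side is a vertex, since $f_2$ does not dominate $\beta$. That vertex touches $\alpha$ by Lemma 4.1(a), so three vertices dominate $\alpha$, which is impossible.

Outside Case A, call a state *weak* if it satisfies the relevant condition below.

* In Cases B2 and C, no end is outer and $(b,r)$ is free. In Case B2, moreover, $r$ dominates $\alpha$.
* In Case B1, $\alpha$ is outer and $\beta$ is not. The arc $(\alpha,r)$ is free, every vertex of $X$ in $(b,\alpha)$ dominates $\alpha$, and no vertex of $W\cup V(Q)$ dominates $\alpha$.

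**Lemma 5.3.** *Every weak state has a solution from $a$ or from $b$.*

*Proof.* Let $s\in\{a,b\}$. Let $Q^*$ be the longest subpath of $Q$ starting at $s$ for which $r$ lies in an infinite component of $H-Q^*$. In Cases B1 and B2, $r$ is joined to $\alpha$ in $H-Q$. So there $Q^*=Q$, whatever $s$ is.

If $Q^*\ne Q$, the next vertex of $Q$ separates the rest of the boundary path to $r$ from all ends in $H-Q^*$. So whenever the core is defined, these vertices all have gate $r'$, as Section 4 requires. In a weak state, the first alternative of (E2) holds for either choice of $s$, and so does (E1) when $q=\bar s$.

There are four possibilities. In Case C we keep the given $s$. In Cases B1 and B2 the possibility that occurs does not depend on $s$, and we take $s=a$ in (1) and $s=b$ in (2) and (3).

*(1) Two ends lie in different components of $H-Q^*$.* For each of these components, form a cycle from a path through it and the subpath of $Q^*$ between its extreme neighbors. At least one of the two cycles does not enclose the other component. By Lemma 2.1(c), the two extreme neighbors on that cycle separate the ends.

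Add an edge $sr$, if it is not present, just outside the boundary path between $s$ and $r$ with free interior. The two vertices still separate the ends. Lemma 3.6 gives a good double ray through $sr$, and deleting this edge gives a solution from $s$.

*(2) The core has a cutvertex $c$.* Lemma 4.2 applies. This is clear in Case C. In the other cases no vertex of $Q$ dominates $\alpha$, while $r'$ touches $\alpha$ and hence does not touch $\beta$. (In Case B1, $r'\in(\alpha,r]$ by Lemma 2.2(b), so Lemma 4.1(a) applies.) In $K_0+tr'$ the set $\{c,r'\}$ separates the ends. Lemmas 3.6 and 4.3 give a solution from $s$.

In the remaining possibilities the core is a block $H'$. In Case B1, Lemma 2.2(e) shows that $(\alpha,r')$ is free in $H'$, so $r'$ touches $\alpha$. By Lemma 2.2(d), at most one vertex $f$ of $X'-r'$ dominates $\alpha$, and it comes immediately before $\alpha$. In Case B2 we have $r'=r$, and there is no such $f$.

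*(3) We are in Case B1 or B2, and $\beta$ is outer in $H'$.* Since $r'$ does not touch $\beta$, neither $(r',\beta)$ nor $(\beta,r')$ is free. In Case B1 this forces $\alpha\in(\beta,r')$. So $(r',\beta)$ contains no end, and it has a first vertex $a'$ of $X'$, which is a tip.

The state $(H',[a',a'],r')$ is strong, and Lemma 5.2 gives it a solution. Take a link to $a'$ whose foot is as close to $a$ as possible. As in Lemma 5.1, it satisfies (E1), and Lemma 4.3 gives a solution from $b$.

*(4) Otherwise.* No vertex outside $H'$ dominates an end, so $X'$ is finite. Let $a',b'$ be the first and last vertices of $X'-\{r',f\}$ after $r'$, ignoring $f$ if it does not exist. They exist because $|X'|\ge3$, and they are tips. Then $(H',[a',b'],r')$ is a weak state.

Put $t=b'$ if $s=a$, and $t=a'$ if $s=b$. Take a link $L$ to $t$ whose foot $q$ is as far from $s$ as possible. By Lemma 2.2(e), a link with a later foot has tip $r'$ or $f$, and $f$ can occur only in Case B1 with $s=a$. In that situation $r'$ cannot occur. Such a link would extend to $r$, while $L$ extends to $\alpha$ through $H'-r'$, contrary to Lemma 2.2(a). Hence (E1) holds. By Lemma 4.3, solutions and approximations from $t$ extend to ones from $s$.

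Now repeat (4) as long as it applies, with $t$ as the new $s$. Suppose the process stops. In Case C, the last state has a solution from the required endpoint. In Cases B1 and B2, the states do not depend on the choices of $s$, so a solution of the last state from either endpoint extends back to the first state.

Suppose the process never stops, and let $V_\infty=\bigcap_iV(H_i)$. At each step at most two vertices of $X$ survive, namely $r'$ and $f$. Thus at most two vertices of $V_\infty$ have neighbors outside it, and 3-connectivity shows that it has no other vertices. A vertex of finite degree cannot then stay in every $H_i$.

So $V_\infty$ is empty in Case C, and otherwise it consists of vertices that dominate $\alpha$ and not $\beta$. If there are two ends, some finite set disjoint from $V_\infty$ separates them. To find one, start with a finite separator containing $V_\infty$, and replace $V_\infty$ by its finitely many neighbors in the component containing $\beta$. This set is eventually deleted, although every $H_i$ is connected, a contradiction. Hence there is one end and we are in Case C, and Lemma 3.3 gives a solution. ∎

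**Theorem 5.4.** *If $G$ is not thin, it has a double ray $T$ such that the components of $G-T$ are finite, have three neighbors each, and have distinct representatives among their neighbors.*

*Proof.* It suffices to solve a state with $H=G-z$ for a single vertex $z$. The two rays then form a double ray through $z$, and only components meeting $X$ gain $z$ as a neighbor.

In Case A, let $z$ touch every end, so that all ends are outer in $G-z$. Since $|X|\ge3$, there are consecutive vertices $r,a$ of $X$ with no end between them. If there are two ends, name them so that $r,a,\beta,\alpha$ occur in this order.

If there is one end, choose $z$ of infinite degree when possible. At most one other vertex has infinite degree, and it is next to $\beta$. Before choosing $r$ and $a$, reflect the drawing if necessary so that this vertex comes immediately before $\beta$. With one end or two, Lemma 5.2 now applies to $(G-z,[a,a],r)$.

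In Case B1, let $z$ have finite degree and touch $\alpha$, and let $r$ be the first vertex of $X$ after $\alpha$. In Case B2, let $r$ dominate $\alpha$, and let $z$ be a neighbor of $r$ of finite degree. In Case C, let $zr$ be any edge. Choose $a,b$ as $a',b'$ were chosen in (4) above. This gives a weak state, and Lemma 5.3 applies. ∎

To turn paths into 2-walks we use two finite results from the proof of [6, Theorem 6]. Part (a) is recorded as [2, Lemma 5.6]. Part (b) is [2, Lemma 5.7(a)] together with the three-attachment case in the proof of [2, Theorem 5.8].

**Lemma 5.5.** *(a) Let $x,y$ be distinct vertices on the outer cycle $C$ of a circuit graph. There is a closed 2-walk using $x$ and $y$ once, in which each repeated vertex lies either in a 3-cut that leaves a component disjoint from $C$, or in a 2-cut contained in one of the two $xy$-paths of $C$.*

*(b) Let $D$ be a finite component left by a 3-cut $\{a,b,c\}$ of a 3-connected planar graph $\Gamma$. Then $\Gamma[D\cup\{a\}]$ is a chain with pole $a$ whose blocks are edges or circuit graphs, each having its poles and cutvertices on its boundary. It has a closed 2-walk using $a$ once, in which each repeated vertex lies in a 3-cut of $\Gamma$.*

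*Proof of Theorem 1.5.* Apply Theorem 3.4 to the remainder $G-x$ to get a good ray from $y$, and put $x$ in front of it. Every component left by this ray is finite and has three neighbors, and $x$ is not a representative. Insert the closed walk of Lemma 5.5(b) at each representative. The representatives are distinct and lie in 3-cuts, so the resulting walk is as required. ∎

*Proof of Theorem 1.4.* If $G$ is not thin, insert the same closed walks into the double ray of Theorem 5.4.

Suppose $G$ is thin. Then $G-\{f_1,f_2\}$ has cutvertices $c_1,c_2,\dots$ such that the infinite components $D_i$ of $G-\{f_1,f_2,c_i\}$ satisfy $D_i\supseteq D_{i+1}\cup\{c_{i+1}\}$ and $\bigcap_iD_i=\emptyset$. Start far enough out that $f_1$ and $f_2$ have degree at least three in the finite graph $G_0=G-D_1$. If $c_1$ has only one neighbor in $G_0$, put that neighbor at the front of the sequence. So we may assume that $c_1$ has degree at least two in $G_0$.

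Now $(G_0,\{f_1,f_2,c_1\})$ is a pair. A cutvertex of $G_0$ would cut off one of these three vertices alone, which their degrees forbid. So $G_0$ is a circuit graph. Let $W_0$ be the closed walk of Lemma 5.5(a) with $x=c_1$ and $y=f_1$.

A 3-cut as in that lemma is a 3-cut of $G$. A 2-cut $A$ as in that lemma leaves a component avoiding $c_1$ and $f_1$. This component contains $f_2$, and by the degree of $f_2$ it contains another vertex. So $A\cup\{f_2\}$ is a 3-cut of $G$.

For $i\ge1$, form a finite 3-connected planar graph $G_i$ from $G$ by contracting $D_{i+1}$ to a vertex $d$ and making its three neighbors pairwise adjacent. Apply Lemma 5.5(b), with $a=c_i$, to the component of $G_i-\{f_1,f_2,c_i\}$ containing $d$. The walk contains $c_{i+1}dc_{i+1}$. Replacing this by $c_{i+1}$ gives a closed walk $W_i$ in $G$ that covers $D_i-D_{i+1}$ and uses $c_i$ and $c_{i+1}$ once each. No 3-cut of $G_i$ contains $d$, so every 3-cut of $G_i$ is a 3-cut of $G$.

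Each $W_i$ with $i\ge1$ splits into two walks from $c_i$ to $c_{i+1}$. Concatenating these gives two 1-way infinite walks from $c_1$, and we join them by $W_0$. The result is a 2-way infinite 2-walk. Its only additional repeated vertices are the $c_i$, which lie in the 3-cuts $\{f_1,f_2,c_i\}$. ∎

## 6. Infinite Prisms

The *prism* $G\,\square\,K_2$ consists of two copies of $G$, with a *vertical* edge joining the two copies of each vertex. Biebighauser and Ellingham [2, Section 6] used their Tutte paths to find spanning rays in prisms. Their argument applies to our double rays as well. It rests on the following result, which is trivially true also for a single edge.

**Lemma 6.1** ([1, Theorem 2.4]). *For any two vertices on the outer cycle of a bipartite circuit graph, its prism has a hamilton cycle containing the vertical edges at both.*

**Theorem 6.2.** *If $G$ is an infinite bipartite planar graph that is 3-connected and 3-indivisible, then $G\,\square\,K_2$ has a 2-way infinite spanning path.*

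*Proof.* Suppose $G$ is not thin, and take $T$ from Theorem 5.4. The prism over $T$ has a spanning double ray using every vertical edge. Let $D$ be a component of $G-T$ with representative $a$. Apply Lemma 6.1 to each block of the chain in Lemma 5.5(b), using the vertical edges at $a$ and at the cutvertices. The symmetric difference of these cycles is a hamilton cycle of the prism over $G[D\cup\{a\}]$ through the vertical edge at $a$. Replace that edge of the double ray by the rest of this cycle. Since the representatives are distinct, we can do this for all $D$ at once.

If $G$ is thin, the proof of Theorem 1.4 gives a spanning 1-way infinite chain whose blocks are edges and circuit graphs. It consists of $G_0$ followed by the chains from $c_i$ to $c_{i+1}$. Apply Lemma 6.1 to every block, using the vertical edges at the cutvertices. The symmetric difference of these cycles is a spanning double ray. ∎
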